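# Ellipticity of closed characteristics on compact convex hypersurfaces in $\mathbf R^6$

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Let $\Sigma\subset\mathbf R^6$ be a smooth compact convex hypersurface with finitely many closed characteristics. We show that at least three of them are elliptic, without any non-degeneracy assumption. If there are exactly three, then each one is irrationally elliptic unless all of its multipliers are roots of unity. It follows that the irrational ellipticity conjecture of Wang, Hu and Long holds for non-degenerate hypersurfaces in $\mathbf R^6$.*

## 1 Introduction and main results

We write $\mathcal H(2n)$ for the set of compact $C^\infty$ hypersurfaces in $\mathbf R^{2n}$ that have positive Gaussian curvature and bound a convex neighborhood of the origin. A *closed characteristic* on $\Sigma\in\mathcal H(2n)$ is a solution $(\tau,y)$, $\tau>0$, of

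$$\dot y=JN_\Sigma(y),\qquad y(\tau)=y(0).\tag{1.1}$$

Here $J$ is the standard symplectic matrix and $N_\Sigma(y)$ is the outer normal with $N_\Sigma(y)\cdot y=1$. The set of prime closed characteristics, taken up to time shift, is denoted by $\widetilde{\mathcal J}(\Sigma)$. The $m$-th iterate $(m\tau,y)$ is denoted by $y^m$.

Let $F_y$ be the Poincaré return map of a prime closed characteristic $y$. It is a symplectic germ at $0\in\mathbf R^{2n-2}$. The *multipliers* of $y$ are the eigenvalues of $DF_y(0)$, so the two trivial Floquet multipliers are not counted. We call $y$

- *elliptic* if all multipliers lie on the unit circle, and *hyperbolic* if none does;
- *irrationally elliptic* if $DF_y(0)$ is symplectically conjugate to a direct sum of plane rotations by irrational multiples of $\pi$.

The hypersurface is *non-degenerate* if no multiplier of any closed characteristic is a root of unity. A compact invariant set is *locally maximal* if it contains every complete orbit that stays in some fixed neighborhood of it.

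Wang, Hu and Long [WHL] conjectured that all closed characteristics are irrationally elliptic when $\widetilde{\mathcal J}(\Sigma)$ is finite. This is known for $n=2$, see [Lon1] and [WHL]. For general $n$ and finite $\widetilde{\mathcal J}(\Sigma)$, Long and Zhu [LoZ] found one elliptic closed characteristic in 2002, and Hu and Ou [HuO] found two in 2017. There are always at least $n$ closed characteristics, by [WHL] for $n=3$ and by Çineli, Ginzburg and Gürel [CGG1] in general.

For $\Sigma\in\mathcal H(6)$ with exactly three closed characteristics, Wang showed in [Wan1] that two are elliptic, and in [Wan2] that two are irrationally elliptic. Li, Liu and Wang [LLW] extended the latter result to exactly $n$ closed characteristics in $\mathbf R^{2n}$. In 2026 it was extended to any finite number in [CGG2].

The third closed characteristic in $\mathbf R^6$ is harder to treat, because its indices can be exactly those of a hyperbolic orbit. Its ellipticity was obtained in 2026 in the non-degenerate setting, see Liu and Ou [LiO], [DQ] and [CGG2]. There it suffices to exclude a hyperbolic orbit, which is done in [CGGM]. That argument leaves two possibilities open. In the degenerate case, the orbit may have one hyperbolic pair of multipliers and one degenerate pair. Even in the non-degenerate case, its return map may have a Jordan block, as pointed out in [CGG2, §1.2.2]. We rule out both.

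**Theorem 1.1.** *If $\Sigma\in\mathcal H(6)$ and ${}^\#\widetilde{\mathcal J}(\Sigma)<+\infty$, then $\Sigma$ carries at least three geometrically distinct elliptic closed characteristics.*

The number three is optimal, as irrational ellipsoids show.

**Theorem 1.2.** *If $\Sigma\in\mathcal H(6)$ and ${}^\#\widetilde{\mathcal J}(\Sigma)=3$, then all closed characteristics on $\Sigma$ are elliptic. Each of them is irrationally elliptic unless all of its multipliers are roots of unity.*

**Corollary 1.3.** *If $\Sigma\in\mathcal H(6)$ is non-degenerate and ${}^\#\widetilde{\mathcal J}(\Sigma)<+\infty$, then all closed characteristics on $\Sigma$ are irrationally elliptic.*

These results do not settle the conjecture for degenerate hypersurfaces. We cannot exclude that one of the three orbits in Theorem 1.2 has only roots of unity as multipliers. We also say nothing about further orbits in Theorem 1.1.

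Theorem 1.1 relies on the following fact about planar maps, which we have not found in the literature. No condition is placed on the Taylor series of $f-\mathrm{id}$ beyond the linear term; the series may vanish identically.

**Theorem 1.4.** *There is an integer $r$ with the following property. Let $f$ be a $C^r$ area-preserving germ at $0\in\mathbf R^2$ such that $0$ is an isolated fixed point and both eigenvalues of $Df(0)$ equal $1$. If the fixed point index of $0$ is not $1$, then $\{0\}$ is locally maximal.*

Section 2 recalls the variational setting of [Wan1] and the common index jump theorem. We then prove that a locally maximal closed characteristic splits off from the Morse theory of the dual action, in a window whose size does not depend on the iterate. This is a counterpart for the dual action of the Floer-theoretic crossing energy theorems of [GG1] and [CGGM]. The idea of playing such a bound against index recurrence also comes from those papers. Theorem 1.4 is proved in Section 3 and the remaining results in Section 4. There a Jordan block is excluded by comparing $\Sigma$ with a tangent hypersurface on which the orbit is hyperbolic.

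All homology has rational coefficients. We write $H^{S^1}_*$ for equivariant homology and $\eta$ for the generator of $H^2(\mathbf CP^\infty)$, which acts on it by cap product. For a function $\Phi$ we put $\Phi^{<c}=\{\Phi<c\}$ and $\Phi^{\le c}=\{\Phi\le c\}$. The fractional part of $a\in\mathbf R$ is $\{a\}$.

## 2 Equivariant Morse theory for closed characteristics

Let $\Sigma\in\mathcal H(6)$ have gauge function $\gamma$. Put $H=\frac23\gamma^{3/2}$ and $X=J\nabla H$. Then $X$ is a homeomorphism of $\mathbf R^6$, and $X=JN_\Sigma$ on $\Sigma$. The Fenchel transform $H^*$ is homogeneous of degree $3$. For $L\ge1$ the Clarke–Ekeland dual action is

$$\Phi(u)=\int_0^L\Big(\tfrac12Ju\cdot Mu+H^*(-Ju)\Big)dt,\qquad u\in L^3(\mathbf R/L\mathbf Z,\mathbf R^6),\quad\int_0^Lu=0,\tag{2.1}$$

where $Mu$ is the primitive of $u$ with mean zero. The functional is $C^1$, coercive and $S^1$-invariant, and it satisfies the Palais–Smale condition [Eke, §V.3].

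The nonzero critical orbits correspond to the closed characteristics $(\sigma,y)$, prime or not. The correspondence is given by $u=\dot x$ with $x(t)=(L/\sigma)^2y(\sigma t/L)$, and

$$\Phi(u)=-\frac L6\Big(\frac L\sigma\Big)^3.\tag{2.2}$$

Changing $L$ only rescales the problem.

Let $i(y^m)$ and $\nu(y^m)=1+\dim\ker(DF_y(0)^m-I)$ be the Ekeland index and nullity, and let $\hat i(y)=\lim i(y^m)/m>2$ be the mean index. For a finite union $\mathcal O$ of isolated critical orbits at level $c$, the critical module is

$$C_*(\mathcal O)=H^{S^1}_*(\Phi^{\le c},\Phi^{\le c}\setminus\mathcal O).$$

We write $C_*(y^m)$ when $\mathcal O$ is the orbit of $y^m$. This is the $\mathbf Z_m$-invariant part of the ordinary local homology $\Lambda_*(y^m)$ of $\Phi$ on a slice transverse to the orbit.

**Proposition 2.1.** *The following hold for isolated critical orbits.*

*(i) $\Lambda_q(y^m)=0$ unless $i(y^m)\le q\le i(y^m)+\nu(y^m)-1$.*

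*(ii) If $\nu(y^m)\le3$, then $\Lambda_q(y^m)\ne0$ for at most one $q$.*

*(iii) If all iterates of $y$ are isolated, then $\dim C_{q+i(y^m)}(y^m)$ is periodic in $m$.*

*(iv) Let $\nu(y^m)=1$. Take a small disc, centered at the critical point, in a $\mathbf Z_m$-invariant maximal negative subspace of the Hessian, and let $\mathcal D$ be its $S^1$-orbit. Then inclusion induces an isomorphism $H^{S^1}_*(\mathcal D,\partial\mathcal D)\to C_*(y^m)$.*

*(v) The Euler characteristic of $\Lambda_*(y^m)$ is the fixed point index of $F_y^m$ at $0$.*

**Proof.** Parts (i)–(iv) follow from the Gromoll–Meyer splitting lemma in Ekeland's finite-dimensional reduction. See [WHL, §3] and [Wan1, Propositions 2.3, 2.5, 2.6 and 3.6].

For (v), compare [GGo]. Perturb $\Sigma$ so that $y^m$ splits into non-degenerate orbits. The resulting critical points in the slice correspond bijectively to the fixed points of the perturbed map $\tilde F^m$ near $0$. Each contributes $(-1)^i=\operatorname{sign}\det(I-D\tilde F^m)$ to both sides. ∎

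In the next three statements we assume

**(F)** *$\Sigma$ has only finitely many prime closed characteristics $(\tau_j,y_j)$, $1\le j\le k$.*

Let $c_i$ be the infimum of all $c$ such that $\eta^{i-1}$ is nonzero on $\Phi^{<c}$. We say that $y^m$ *carries* $c_i$ if its critical value is $c_i$ and $C_{2i-2}(y^m)\neq0$.

**Proposition 2.2.** *(i) We have $c_1<c_2<\dots<0$, and every $c_i$ has a carrier. The period $\sigma_i$ of a carrier does not depend on $L$.*

*(ii) There is $\alpha>0$ such that $\tau_j=\alpha\,\hat i(y_j)$ whenever an iterate of $y_j$ carries $c_i$ with $i$ sufficiently large.*

*(iii) If $a\le c_i$ and $c_{i+1}<b<0$, then the following map is nonzero:*
$$\eta\cap\ :\ H^{S^1}_{2i}(\Phi^{<b},\Phi^{<a})\to H^{S^1}_{2i-2}(\Phi^{<b},\Phi^{<a}).$$

**Proof.** Part (i) is [Wan1, Propositions 3.3 and 3.5].

Part (ii) goes back to [EkH]. Since $i(y_j^m)-m\,\hat i(y_j)$ is bounded, a carrier satisfies $\sigma_i=2i\,\tau_j/\hat i(y_j)+O(1)$. The ratios $\tau_j/\hat i(y_j)$ form a finite set, and $\sigma_i$ increases. So for large $i$ the ratio is a non-decreasing function of $i$, hence eventually constant.

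For (iii), take $z\in H^{S^1}_{2i}(\Phi^{<b})$ with $\langle\eta^i,z\rangle\ne0$. Then $\eta\cap z$ pairs nontrivially with $\eta^{i-1}$, so it does not come from $\Phi^{<a}$. ∎

By Long's iteration formula [Lon2, Theorem 8.3.1], one can attach an irrational *rotation number* $\theta$ to each conjugate pair $e^{\pm2\pi\sqrt{-1}\theta}$ of unit multipliers of $y$ that are not roots of unity, in such a way that

$$i(y^m)=m\,\hat i(y)-4+\sum_\theta\big(1-2\{m\theta\}\big)+p_y(m).\tag{2.3}$$

Here pairs are counted with multiplicity and $p_y$ is periodic. Moreover $p_y=0$ if no multiplier is a root of unity.

Fix an integer $M_0$ divisible by the orders of all roots of unity among the multipliers, by the periods of the $p_{y_j}$, and by the periods in Proposition 2.1(iii). We call $(T,m_1,\dots,m_k)\in\mathbf N^{k+1}$ an *$\varepsilon$-jump* if

$$M_0\mid m_j,\qquad|m_j\hat i(y_j)-T|<\varepsilon,\qquad\operatorname{dist}(2m_j\theta,\mathbf Z)<\varepsilon$$

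for all $j$ and all rotation numbers $\theta$ of $y_j$. By Dirichlet's theorem, $\varepsilon$-jumps with arbitrarily large $T$ exist for every $\varepsilon>0$.

**Theorem 2.3.** (Common index jump theorem, [LoZ, Theorems 4.3 and 4.4]; see also [GG2, §5].) *If $\varepsilon$ is small enough, every $\varepsilon$-jump has the following properties, where $I(y^m)=[\,i(y^m),\ i(y^m)+\nu(y^m)-1\,]$.*

*(i) $I(y_j^{2m_j})\subset[2T-6,2T-2]$. If $y_j$ is not elliptic, then $I(y_j^{2m_j})\subset[2T-5,2T-3]$.*

*(ii) $\min I(y_j^m)\ge2T$ for $m>2m_j$.*

*(iii) $\max I(y_j^m)\le2T-6$ for $m<2m_j$. The inequality is strict unless all multipliers of $y_j$ equal $1$.*

These are the inequalities (3.27)–(3.36) of [Wan1], written for the Ekeland index. Equality in (iii) requires equality in (3.31) there, which forces all multipliers to equal $1$.

**Theorem 2.4.** ([CGG2, Theorem D and Corollary B].) *At least two of the $y_j$ are irrationally elliptic. If $\Sigma$ is non-degenerate, then $k=3$.*

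We now come to the splitting result. It does not assume (F).

**Proposition 2.5.** *Let $Y\subset\Sigma$ be a locally maximal union of finitely many closed characteristics. Then there is $\delta>0$ with the following property. Let $L\ge1$ be any common period of these closed characteristics, and let $\mathcal O$ consist of the critical orbits of their iterates of period $L$. Put $c=-L/6$, and let $c-\delta<a<c<b<c+\delta$.*

*(i) The natural map $H^{S^1}_*(\Phi^{\le c},\Phi^{<c})\to C_*(\mathcal O)$ is the composition of the map induced by inclusion into $(\Phi^{<b},\Phi^{<c})$ with a homomorphism*
$$\rho:H^{S^1}_*(\Phi^{<b},\Phi^{<c})\to C_*(\mathcal O)$$
*that commutes with $\eta\cap$.*

*(ii) The natural map $H^{S^1}_*(\Phi^{\le c},\Phi^{<a})\to C_*(\mathcal O)$ has a right inverse that commutes with $\eta\cap$.*

**Proof.** Constants $C$ and $O(\cdot)$ terms in this proof do not depend on $L$.

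**Step 1.** *A distance from $Y$.* Choose $r>0$ such that $Y$ is the largest invariant subset of

$$\{x\in\Sigma\mid\operatorname{dist}(X(x),X(Y))\le3r\}.\tag{2.4}$$

Let $g:\mathbf R^6\to[0,1]$ be smooth, equal to $0$ within distance $r$ of $X(Y)$, and equal to $1$ beyond distance $2r$. Choose $h\in(0,1)$ so that $X$ varies by less than $r/4$ along every orbit segment of duration $h$ on $\Sigma$. Put

$$w_u(t)=\frac1h\int_t^{t+h}u,\qquad p=2+\log L,\qquad D(u)=\|g\circ w_u\|_{L^p(0,L)}.$$

The function $D$ is continuous and invariant, vanishes near $\mathcal O$, and is $C^1$ where it is positive. There

$$dD(u)v=D(u)^{1-p}\int_0^Lg(w_u)^{p-1}\,\nabla g(w_u)\cdot w_v\,dt.$$

Hölder's inequality gives $D(u)^{1-p}\int g(w_u)^{p-1}\le L^{1/p}\le3$. Therefore

$$dD(u)v=\int_0^L\xi_u\cdot Jv\,dt\quad\text{with}\quad\|\xi_u\|_{L^1}+\|\xi_u\|_{L^\infty}\le C.\tag{2.5}$$

**Step 2.** *There are $d,\kappa\in(0,1)$, independent of $L$, such that in the set $\{D\le d,\ |\Phi-c|\le\kappa\}$:*

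*(a) every critical point of $\Phi$ lies in $\mathcal O$;*

*(b) $d\Phi(u)\ne s\,dD(u)$ whenever $D(u)>0$ and $|s|\le\kappa$.*

Suppose that $u$ lies in this set and is either a critical point or a point violating (b). Put $\xi=0$ in the first case and $\xi=s\xi_u$ in the second. Since

$$d\Phi(u)v=\int_0^L\big(Mu-\nabla H^*(-Ju)\big)\cdot Jv\,dt,$$

some primitive $x$ of $u$ satisfies

$$\dot x=X(x-\xi),\qquad\|\xi\|_{L^1}+\|\xi\|_{L^\infty}\le C\kappa.\tag{2.6}$$

Substituting this into (2.1) gives

$$\Phi(u)=-\frac16\int_0^L\gamma(x-\xi)^{3/2}dt-\frac12\int_0^L\nabla H(x-\xi)\cdot\xi\,dt.\tag{2.7}$$

As $\Phi(u)\le-L/6+\kappa$, for small $\kappa$ we cannot have $\gamma(x)\le\frac12$ at all times.

The field $X$ is Lipschitz outside any neighborhood of $0$, and $\nabla\gamma\cdot X=0$. Hence $|\frac d{dt}\gamma(x)|\le C|\xi|$ while $\gamma(x)\ge\frac14$. By the $L^1$ bound in (2.6), $\gamma(x)$ stays within $C\kappa$ of a constant along the whole loop. By (2.7) this constant is $1+O(\kappa)$. Thus, uniformly in $t$,

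$$\gamma(x)=1+O(\kappa),\qquad\dot x=X(x)+O(\kappa).\tag{2.8}$$

In particular $u$ is uniformly bounded, so $g\circ w_u$ is uniformly Lipschitz. If it takes the value $1$, then it is at least $\frac12$ on an interval of some fixed length $\ell\le1$, and $D(u)\ge\ell^{1/2}/2$. Fix $d<\ell^{1/2}/2$. Then $w_u$ stays within $2r$ of $X(Y)$. For small $\kappa$, (2.8) and the choice of $h$ give $|w_u-X(x)|\le r/2$. So $X(x)$ stays within $5r/2$ of $X(Y)$.

Consider a sequence of such loops with $\kappa\to0$, with arbitrary $L$ and arbitrary time shifts. By (2.8), a subsequence converges locally uniformly to a complete orbit in the set (2.4), hence to an orbit in $Y$. Therefore, once $\kappa$ is small enough, $X(x)$ stays within $r/2$ of $X(Y)$. This gives $D(u)=0$ and proves (b).

In case (a), it follows that $x$ is a rescaled closed characteristic $(\sigma,y)$ in $Y$. By (2.2) we have $|\sigma-L|\le C\kappa$. Both numbers are periods of $y$, so $\sigma=L$ for small $\kappa$.

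**Step 3.** *A pseudo-gradient flow.* Let $\mathcal S=\{d/2\le D\le d,\ |\Phi-c|\le\kappa\}$. This set is closed and bounded. The map $u\mapsto w_u$ is compact into $C^0$, so $dD$ is compact on $\mathcal S$. Hence the Palais–Smale condition holds for $\Phi-sD$ on $\mathcal S$, uniformly in $|s|\le\kappa$. By (b), $\|d\Phi-s\,dD\|\ge\beta$ on $\mathcal S$ for some $\beta>0$, which may depend on $L$.

By the Hahn–Banach theorem, at each point of $\mathcal S$ there is a unit vector $v$ with
$$d\Phi\,v+\kappa|dD\,v|<-\beta/2.$$
Use these vectors near $\mathcal S$ and ordinary descent directions elsewhere. A partition of unity and averaging over $S^1$ yield an equivariant negative pseudo-gradient flow of $\Phi$ such that

$$\kappa\,|\dot D|\le-\dot\Phi\quad\text{on }\mathcal S.$$

Crossing $\mathcal S$ between $D=d/2$ and $D=d$, in either direction, therefore lowers $\Phi$ by at least $\kappa d/2$. Put $\delta=\kappa d/5$.

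Let $\mathcal U$ be the union of the maximal flow segments in $\{|\Phi-c|<\delta\}$ that meet $\{D<d/2\}$. It is an open invariant neighborhood of $\mathcal O$ contained in $\{D<d\}$. By (a) and the Palais–Smale condition, a trajectory in $\mathcal U$ either tends to $\mathcal O$ or reaches the level $c-\delta$.

**Step 4.** *Proof of (i) and (ii).* Let $S$ be the set of points of $\Phi^{<b}$ whose trajectories tend to $\mathcal O$. Then $S\subset\mathcal U$. A point of $\Phi^{<b}$ lies in $S$ exactly when $\Phi\ge c$ and $D\le d$ along its forward trajectory. So $S$ is closed in $\Phi^{<b}$.

Put $Z=(\mathcal U\cap\Phi^{<b})\cup\Phi^{\le c}$. The closure of $\mathcal U$ has no critical points above the level $c$. The second deformation lemma [Cha, §§I.3 and I.7], applied along the flow in $Z$, and excision give

$$C_*(\mathcal O)\cong H^{S^1}_*(Z,Z\setminus S)\cong H^{S^1}_*(\Phi^{<b},\Phi^{<b}\setminus S).$$

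Both isomorphisms are induced by inclusions. Since $\Phi^{<c}\subset\Phi^{<b}\setminus S$, this defines $\rho$.

Next put $Z'=(\mathcal U\cap\Phi^{\le c})\cup\Phi^{<a}$. The flow preserves $Z'\setminus\mathcal O$ and carries each compact subset of it into $\Phi^{<a}$. Hence

$$H^{S^1}_*(Z',\Phi^{<a})\cong H^{S^1}_*(Z',Z'\setminus\mathcal O)\cong C_*(\mathcal O).$$

The inclusion $Z'\subset\Phi^{\le c}$ gives the right inverse. ∎

## 3 Degenerate fixed points of area-preserving maps

Let $f$ be as in Theorem 1.4 and put $V=f-\mathrm{id}$. After a linear symplectic change of coordinates, $DV(0)$ is as small as we wish. We work in a disc around $0$ that contains no other zero of $V$ and on which

$$\|DV\|\le10^{-3}.\tag{3.1}$$

Let $\omega$ be the area form. For a function $K$, define $X_K$ by $dK=\omega(X_K,\cdot)$, and let $\varphi_K^t$ be its flow.

The next lemma is a variant of the formal interpolation of a map by a flow [Tak]. The error is measured by the displacement $|V(z)|$ instead of $|z|$. This is what allows flat germs.

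**Lemma 3.1.** *Near $0$ there is a $C^1$ function $K$ with $K(0)=0$ such that*

$$|X_K-V|\le\tfrac1{10}|V|,\qquad|K\circ f-K|\le C|V|^4.\tag{3.2}$$

**Proof.** Let $\mathcal I^l$ denote the functions, vector fields or forms that can be written as $P(z)[V(z),\dots,V(z)]$ with $P(z)$ an $l$-linear map. Differentiation sends $\mathcal I^l$ to $\mathcal I^{l-1}$. We apply differentiation and Taylor's formula a bounded number of times, so all coefficients $P$ remain of class $C^2$ if $r$ is large.

For every area-preserving germ $g$, the one-form
$$\beta_g=\omega\big(g-\mathrm{id},\ \tfrac12(I+Dg)\,\cdot\,\big)$$
is closed, because $d\beta_g=g^*\omega-\omega$.

Put $N(z)=\log Df(z)\in\mathfrak{sp}(2)$ and $B=b(N)$, where

$$b(s)=\frac{s-\sinh s}{8\sinh^2(s/2)}.$$

The function $b$ is odd and analytic at $0$, so $B\in\mathfrak{sp}(2)$. It satisfies

$$\tfrac12(1+e^s)+2b(s)(e^s-1)=\frac s{1-e^{-s}}.$$

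Define $K_0$ by $K_0(0)=0$ and $dK_0=\beta_f+d\big(\omega(V,BV)\big)$. Since $DV=e^N-I$, we obtain

$$dK_0\equiv\omega\Big(V,\frac N{1-e^{-N}}\,\cdot\Big),\qquad\text{that is,}\qquad X_{K_0}\equiv\frac N{e^N-1}\,V\pmod{\mathcal I^2}.\tag{3.3}$$

Thus $DX_{K_0}\equiv N$ modulo $\mathcal I^1$. Writing $\varphi^t=\varphi^t_{K_0}$, we get for $0\le t\le1$

$$\varphi^t-\mathrm{id}\equiv\frac{e^{tN}-1}{e^N-1}\,V,\qquad V\circ\varphi^t\equiv e^{tN}V\pmod{\mathcal I^2}.\tag{3.4}$$

Hence $g=(\varphi^1)^{-1}\circ f$ satisfies $g-\mathrm{id}\in\mathcal I^2$.

Let $R$ be the primitive of $\beta_g$ with $R(0)=0$. Then

$$dR\in\mathcal I^2,\qquad g-\mathrm{id}-X_R\in\mathcal I^3,\qquad R\circ\varphi^t-R\in\mathcal I^3.$$

By (3.4), the operation $Q\mapsto\int_0^1Q\circ\varphi^t\,dt$ acts on the coefficients of $Q\in\mathcal I^3$, modulo $\mathcal I^4$, by a pointwise linear map close to the identity. Inverting this map, we find $Q\in\mathcal I^3$ with

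$$\int_0^1(R+Q)\circ\varphi^t\,dt\equiv R\pmod{\mathcal I^4}.\tag{3.5}$$

Put $K=K_0+R+Q$. Then $\varphi_K^t=\varphi^t\circ\psi^t$, where $\psi^t$ is generated by $G_t=(R+Q)\circ\varphi^t$. We have $X_{G_t}\in\mathcal I^2$ and $DX_{G_t}\in\mathcal I^1$. So (3.5) gives

$$\psi^1=\mathrm{id}+\int_0^1X_{G_t}\,dt+O(|V|^3)=\mathrm{id}+X_R+O(|V|^3)=g+O(|V|^3).$$

Therefore $f=\varphi_K^1+O(|V|^3)$. Since $K\circ\varphi_K^1=K$ and $dK=O(|V|)$, the second estimate in (3.2) follows. The first follows from (3.1), (3.3) and $X_K-X_{K_0}\in\mathcal I^2$. ∎

**Proof of Theorem 1.4.** Let $\varrho>0$ be small. Suppose that $(z_j)_{j\in\mathbf Z}$ is an orbit in $\{0<|z|\le\varrho\}$, and put $v_j=V(z_j)=z_{j+1}-z_j$.

**Step 1.** *We have $|z_j-z_i|>|v_i|/100$ whenever $j>i$.*

This is the usual index argument for maps $C^1$-close to the identity; compare [Bon]. Suppose the inequality fails, and consider the closed polygon with vertices $z_i,\dots,z_{j-1},z_i$. By (3.1), $V$ does not vanish on it, and each edge makes an angle less than $\pi/10$ with $V$ at each of its points.

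The polygon contains a simple closed polygon made of pieces of its oriented edges. By Hopf's theorem on turning tangents, the zeros of $V$ enclosed by that curve have total index $1$. The only zero is $0$, and its index is not $1$. This is a contradiction.

**Step 2.** *The orbit is homoclinic to $0$, and $K$ is small along it.*

By Step 1 and (3.1), the discs with centers $z_j$ and radii $|v_j|/300$ are disjoint. They lie in $\{|z|\le2\varrho\}$, so

$$\sum_j|v_j|^2\le(600\varrho)^2.$$

Thus $v_j\to0$, and hence $z_j\to0$, as $j\to\pm\infty$. After shifting the index, we may assume $\mu:=|v_0|=\max_j|v_j|$. If $\varrho$ is small enough, (3.2) gives

$$|K(z_j)|\le C\sum_{i<j}|v_i|^4\le C(600\varrho)^2\mu^2\le\mu^2.$$

The segments $[z_j,z_{j+1}]$, together with the point $0$, form a continuous closed curve $\Gamma$. Since $|dK|\le2\mu$ on these segments,

$$|K|\le3\mu^2\quad\text{on }\Gamma.\tag{3.6}$$

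**Step 3.** *The curve $\Gamma$ surrounds another fixed point.*

Put $z_\pm=z_0\pm10Jv_0$. On the segment $[z_-,z_+]$, (3.1) and (3.2) give $|V-v_0|\le\mu/100$ and $|X_K-v_0|\le0.12\mu$. So the derivative of $K$ along this segment has constant sign and modulus at least $0.88\mu$. Hence

$$|K(z_\pm)|>7\mu^2.\tag{3.7}$$

The segment avoids $0$, so $\Gamma$ crosses it finitely many times. One crossing is at $z_0$. All crossings have the same sign, because every edge that meets the segment is nearly parallel to $v_0$ and points the same way. So $\Gamma$ has different winding numbers about $z_+$ and $z_-$.

One of these two points therefore lies in a bounded component $\Omega$ of $\mathbf R^2\setminus\Gamma$, and $\Omega\subset\{|z|\le\varrho\}$. By (3.6) and (3.7), $|K|$ attains its maximum over $\overline\Omega$ at an interior point. That point is a critical point of $K$, hence a zero of $V$ by (3.2). It differs from $0$ because $0\in\Gamma$. This contradiction proves the theorem. ∎

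## 4 Proofs of the main theorems

In this section $\Sigma\in\mathcal H(6)$ satisfies (F).

**Lemma 4.1.** *Suppose that $y$ is not elliptic and that $C_q(y^{2m})\ne0$ for some $m\in\mathbf N$ and some even $q$. Then $y$ is locally maximal, and $2m\,\hat i(y)$ is an integer.*

**Proof.** Both claims are clear if $y$ is hyperbolic. Otherwise $y$ has two multipliers on the unit circle and two real multipliers off it.

For any finite $r$, the map $F_y^{2m}$ has a two-dimensional local center manifold $W$ of class $C^r$. It contains all complete orbits that stay near $0$. Moreover, $F_y^{2m}$ is locally topologically conjugate to $f\times A$, where $f=F_y^{2m}|_W$ and $A$ is linear with eigenvalues $\lambda>1>\lambda^{-1}>0$; see [Kuz, §5.1].

By Proposition 2.1(ii), $\Lambda_*(y^{2m})$ is concentrated in the even degree $q$. By Proposition 2.1(v), $F_y^{2m}$ has positive fixed point index. Since $\det(I-A)<0$, the index of $f$ is negative.

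The eigenvalues of $Df(0)$ lie on the unit circle. If they were different from $1$, then $\det(I-Df(0))>0$ and the index would be $1$. So both equal $1$. All eigenvalues of $DF_y^{2m}(0)$ are thus positive, and therefore the mean index $2m\,\hat i(y)$ is an integer.

The manifold $W$ is symplectic near $0$. In a Darboux chart, $f$ is an area-preserving germ of any prescribed finite smoothness, and $0$ is an isolated fixed point by (F). By Theorem 1.4, $\{0\}$ is locally maximal for $f$. Hence $y$ is locally maximal. ∎

**Lemma 4.2.** *Suppose that no $y_j$ has all multipliers equal to $1$. Take an $\varepsilon$-jump with $\varepsilon$ small and $T$ large, and put $L=\sigma_{T-1}$. Then only the iterates $y_j^{2m_j}$ can have nonzero critical modules in degrees $2T-6$, $2T-4$ and $2T-2$. Moreover*

$$c_{T-1}=-L/6,\qquad c_T-c_{T-2}\le C\varepsilon,\tag{4.1}$$

*where $C$ does not depend on the jump.*

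**Proof.** The first claim follows from Theorem 2.3 and Proposition 2.1(i). So the carriers of $c_{T-2}$, $c_{T-1}$ and $c_T$ have the form $y_j^{2m_j}$. By Proposition 2.2(ii), their periods are $2\alpha m_j\hat i(y_j)$, and these lie within $2\alpha\varepsilon$ of $2\alpha T$. Now (4.1) follows from (2.2). ∎

**Proof of Theorem 1.1.** By Theorem 2.4 we may assume that $y_1$ and $y_2$ are irrationally elliptic. Suppose that no other $y_j$ is elliptic. Then Lemma 4.2 applies.

There are only finitely many unions of locally maximal closed characteristics, and each such union is locally maximal. Fix $\delta>0$ for which Proposition 2.5 holds for all of them. Take an $\varepsilon$-jump with $T$ large and $\varepsilon$ so small that $C\varepsilon<\delta$ in (4.1). Put $L=\sigma_{T-1}$ and $c=c_{T-1}$, and choose $b$ with $c_T<b<c+\delta$.

By Theorem 2.3(i), the carriers of $c_{T-2}$ and $c_T$ are elliptic. So they are $y_1^{2m_1}$ and $y_2^{2m_2}$, in some order. These iterates are non-degenerate, so their critical modules vanish in degree $2T-4$. Consequently every $y_j$ with $j$ in

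$$\mathcal A=\{j\mid C_{2T-4}(y_j^{2m_j})\ne0\}$$

is non-elliptic.

Let $j\in\mathcal A$. By Lemma 4.1, $y_j$ is locally maximal and $2m_j\hat i(y_j)=2T$. The period of $y_j^{2m_j}$ is therefore $2T\tau_j/\hat i(y_j)$. Applied to a carrier of $c$, this gives $L=2\alpha T$. So for each $j\in\mathcal A$, the period either equals $L$ or differs from $L$ by at least a fixed positive multiple of $T$. Since $T$ is large, no critical orbit with value in $(c,b)$ has a nonzero module in degree $2T-4$.

Let $Y$ be the union of those $y_j$, $j\in\mathcal A$, with $2m_j\tau_j=L$, and let $\mathcal O$ be as in Proposition 2.5. By what we have just shown, the map

$$C_{2T-4}(\mathcal O)\cong H^{S^1}_{2T-4}(\Phi^{\le c},\Phi^{<c})\longrightarrow H^{S^1}_{2T-4}(\Phi^{<b},\Phi^{<c})\tag{4.2}$$

is onto. The homomorphism $\rho$ of Proposition 2.5(i) is a left inverse of (4.2). So $\rho$ is injective in degree $2T-4$.

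By Proposition 2.2(iii), there is $z\in H^{S^1}_{2T-2}(\Phi^{<b},\Phi^{<c})$ with $\eta\cap z\ne0$. Then

$$\eta\cap\rho(z)=\rho(\eta\cap z)\ne0.$$

But $\rho(z)$ lies in $C_{2T-2}(\mathcal O)$, which vanishes by Theorem 2.3(i) because no orbit in $Y$ is elliptic. This contradiction proves the theorem. ∎

For Theorem 1.2 we need a comparison hypersurface. The splitting of multipliers used below is classical, see Krein and Lyubarskii [KrL].

**Lemma 4.3.** *Let $y$ be elliptic, with no root of unity among its multipliers, and suppose that $DF_y(0)$ is not diagonalizable. Then there is $\tilde\Sigma\in\mathcal H(6)$, with dual action $\tilde\Phi$, such that:*

*(i) $y$ is a hyperbolic closed characteristic on $\tilde\Sigma$, with the same parametrization and the same indices $i(y^m)$;*

*(ii) either $\tilde\Phi\le\Phi$ for all $L$, or $\tilde\Phi\ge\Phi$ for all $L$.*

**Proof.** The set $\{s\nabla H(y(t))\mid s>0,\ t\in\mathbf R\}$ is an embedded two-dimensional cone. Choose $G\ge0$, smooth away from $0$ and homogeneous of degree $3$, that vanishes on this cone and has positive definite Hessian transverse to it.

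For small $\lambda$, the function $H^*+\lambda G$ is the Fenchel transform of the Hamiltonian $H_\lambda$ of some $\Sigma_\lambda\in\mathcal H(6)$. The curve $y$ remains a closed characteristic, and (ii) holds for either sign of $\lambda$. Along $y$ we have

$$\partial_\lambda H_\lambda''\big|_{\lambda=0}=-H''G''H''.$$

This form is negative semidefinite, and its kernel is the span of $y$ and $\dot y$.

By homogeneity, the linearized flows preserve this plane field and its symplectic complement. Let $P_\lambda$ be the monodromy on the complement. Its eigenvalues are the multipliers of $y$ on $\Sigma_\lambda$. By variation of constants, $P_0^{-1}\partial_\lambda P_\lambda|_{\lambda=0}$ is the Hamiltonian matrix of a definite quadratic form $\mathcal B$.

The matrix $P_0$ has a non-real double eigenvalue $\zeta$ with a one-dimensional eigenspace $\mathbf Cv$. The corresponding left eigenvector is $\omega(\bar v,\cdot)$, where $\omega$ is the symplectic form. Write the two eigenvalues of $P_\lambda$ near $\zeta$ as $\zeta e^{l_1}$ and $\zeta e^{l_2}$, and put $\Delta(\lambda)=(l_1-l_2)^2$.

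The pair $\{l_1,l_2\}$ is invariant under $l\mapsto-\bar l$. So the smooth function $\Delta$ is real, and it is positive exactly when the two eigenvalues are off the unit circle. We have $\Delta(0)=0$. For a $2\times2$ Jordan block, $\Delta'(0)$ is a nonzero multiple of the matrix element of the perturbation between the left and right eigenvectors. Here that element is a nonzero multiple of $\mathcal B(\bar v,v)\ne0$.

Hence $y$ is hyperbolic on $\Sigma_\lambda$ for all small $\lambda$ of one sign. Let $\tilde\Sigma$ be one of these hypersurfaces. No iterate of $y$ degenerates during the deformation, so the indices are unchanged. ∎

**Proof of Theorem 1.2.** By Theorem 1.1, all three closed characteristics are elliptic. By Theorem 2.4 we may assume that $y_1$ and $y_2$ are irrationally elliptic. Suppose that some multiplier of $y_3$ is not a root of unity. Then Lemma 4.2 applies, and $\nu(y_j^m)\le3$ for all $j$ and $m$.

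Take an $\varepsilon$-jump with $\varepsilon$ small and $T$ large. The three values $c_{T-2}<c_{T-1}<c_T$ are carried by the three iterates $y_j^{2m_j}$. By Proposition 2.1(ii), each $C_*(y_j^{2m_j})$ is concentrated in a single degree $q_j$, and

$$\{q_1,q_2,q_3\}=\{2T-6,\ 2T-4,\ 2T-2\}.\tag{4.3}$$

If $y_3$ is not irrationally elliptic, one of the following two cases occurs.

**Case 1.** *Exactly two multipliers of $y_3$ are roots of unity.*

For a rotation number $\theta$ of $y_j$, consider the sign of the difference between $2m_j\theta$ and the nearest integer. Let $s_j$ be the sum of these signs. In the present case $s_3=\pm1$. By (2.3) and Proposition 2.1(iii),

$$q_j=2T-4+s_j+h_j+O(\varepsilon),$$

where the numbers $h_j$ do not depend on the jump and $h_1=h_2=0$. So (4.3) gives $s_1+s_2+s_3+h_3=O(\varepsilon)$.

Subtract the given jump from an $\varepsilon'$-jump with much smaller $\varepsilon'$ and much larger entries. The result is a $2\varepsilon$-jump in which all the signs are reversed. Hence also $-s_1-s_2-s_3+h_3=O(\varepsilon)$.

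It follows that $h_3=O(\varepsilon)$. So $q_3=2T-4\pm1$, which contradicts (4.3).

**Case 2.** *No multiplier of $y_3$ is a root of unity, and $DF_{y_3}(0)$ is not diagonalizable.*

Take $\tilde\Sigma$ from Lemma 4.3. On it, $y_3$ is hyperbolic and hence locally maximal. Let $\delta$ be given by Proposition 2.5 for $\tilde\Sigma$ and $Y=y_3(\mathbf R)$. Choose the jump so that $C\varepsilon<\delta$ in (4.1).

Applying (2.3) on $\tilde\Sigma$ gives $i(y_3^m)=m\,\hat i(y_3)-4$. Thus $q_3=2T-4$, and $y_3^{2m_3}$ carries $c=c_{T-1}$. Put $L=2m_3\tau_3$.

The orbit $\mathcal O$ of $y_3^{2m_3}$ is a non-degenerate critical orbit of both $\Phi$ and $\tilde\Phi$, with the same value $c$ and the same index. A maximal negative subspace for the Hessian of the larger functional is therefore also one for the smaller functional. By Proposition 2.1(iv), the inclusion of sublevel sets induces an isomorphism between the critical modules $C_*(\mathcal O)$ for $\Phi$ and $\tilde C_*(\mathcal O)$ for $\tilde\Phi$. Both are $\mathbf Q$ in degree $2T-4$ and zero in other degrees. No other critical orbit of $\Phi$ has a nonzero module in degree $2T-4$.

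**Subcase 2.1.** $\tilde\Phi\le\Phi$.

Choose $b$ with $c_T<b<c+\delta$. Inclusion and Proposition 2.5(i) give a homomorphism

$$H^{S^1}_*(\Phi^{<b},\Phi^{<c})\longrightarrow H^{S^1}_*(\tilde\Phi^{<b},\tilde\Phi^{<c})\longrightarrow\tilde C_*(\mathcal O)$$

that commutes with $\eta\cap$. In degree $2T-4$ the first group is generated by $C_{2T-4}(\mathcal O)$, as in (4.2). So the composition is injective in this degree. Since $\tilde C_{2T-2}(\mathcal O)=0$, the map $\eta\cap$ vanishes on $H^{S^1}_{2T-2}(\Phi^{<b},\Phi^{<c})$. This contradicts Proposition 2.2(iii) with $i=T-1$.

**Subcase 2.2.** $\tilde\Phi\ge\Phi$.

Choose $a$ with $c-\delta<a<c_{T-2}$. Proposition 2.5(ii) and inclusion give a homomorphism

$$\tilde C_*(\mathcal O)\longrightarrow H^{S^1}_*(\tilde\Phi^{\le c},\tilde\Phi^{<a})\longrightarrow H^{S^1}_*(\Phi^{\le c},\Phi^{<a})$$

that commutes with $\eta\cap$. Let $z$ be the image of a generator. Then $\eta\cap z=0$. Also $z\ne0$, because $z$ projects to a generator of $C_{2T-4}(\mathcal O)$.

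By the Morse inequalities, $H^{S^1}_{2T-4}(\Phi^{\le c},\Phi^{<a})$ has dimension at most one. So $\eta\cap$ vanishes on it. Here we may replace $\Phi^{\le c}$ by $\Phi^{<b}$ for $b$ slightly larger than $c$. This contradicts Proposition 2.2(iii) with $i=T-2$.

Both cases are impossible, so $y_3$ is irrationally elliptic. ∎

**Proof of Corollary 1.3.** By Theorem 2.4 there are exactly three prime closed characteristics. None of their multipliers is a root of unity, so Theorem 1.2 shows that all three are irrationally elliptic. ∎

## References

[Bon] C. Bonatti, Un point fixe commun pour des difféomorphismes commutants de $S^2$. *Ann. of Math.* 129 (1989).

[Cha] K.-C. Chang, *Infinite Dimensional Morse Theory and Multiple Solution Problems.* Birkhäuser, 1993.

[CGG1] E. Çineli, V. L. Ginzburg and B. Z. Gürel, Closed orbits of dynamically convex Reeb flows: towards the HZ- and multiplicity conjectures. arXiv:2410.13093.

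[CGG2] E. Çineli, V. L. Ginzburg and B. Z. Gürel, On the Hofer–Zehnder conjecture for Reeb flows without symmetry. arXiv:2611.17542.

[CGGM] E. Çineli, V. L. Ginzburg, B. Z. Gürel and M. Mazzucchelli, Invariant sets and hyperbolic closed Reeb orbits. arXiv:2309.04576.

[DQ] Stability of closed characteristics and invariant sets on star-shaped hypersurfaces. arXiv:2607.15546, as reported in [CGG2].

[Eke] I. Ekeland, *Convexity Methods in Hamiltonian Mechanics.* Springer, 1990.

[EkH] I. Ekeland and H. Hofer, Convex Hamiltonian energy surfaces and their periodic trajectories. *Comm. Math. Phys.* 113 (1987).

[GG1] V. L. Ginzburg and B. Z. Gürel, Hyperbolic fixed points and periodic orbits of Hamiltonian diffeomorphisms. *Duke Math. J.* 163 (2014).

[GG2] V. L. Ginzburg and B. Z. Gürel, Lusternik–Schnirelmann theory and closed Reeb orbits. arXiv:1601.03092.

[GGo] V. L. Ginzburg and Y. Gören, Iterated index and the mean Euler characteristic. arXiv:1311.0547.

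[HuO] X. Hu and Y. Ou, Stability of closed characteristics on compact convex hypersurfaces in $\mathbf R^{2n}$. *J. Fixed Point Theory Appl.* 19 (2017).

[KrL] M. G. Krein and G. Ya. Lyubarskii, On analytic properties of multipliers of periodic canonical differential systems of positive type. *Izv. Akad. Nauk SSSR Ser. Mat.* 26 (1962).

[Kuz] Yu. A. Kuznetsov, *Elements of Applied Bifurcation Theory.* 3rd ed., Springer, 2004.

[LiO] L. Liu and Y. Ou, Three elliptic closed characteristics on the non-degenerate compact convex hypersurfaces in $\mathbf R^6$. arXiv:2603.12656.

[LLW] X. Li, H. Liu and W. Wang, Two irrationally elliptic closed orbits of Reeb flows on the boundary of star-shaped domain in $\mathbf R^{2n}$. arXiv:2510.06597.

[Lon1] Y. Long, Precise iteration formulae of the Maslov-type index theory and ellipticity of closed characteristics. *Adv. Math.* 154 (2000).

[Lon2] Y. Long, *Index Theory for Symplectic Paths with Applications.* Birkhäuser, 2002.

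[LoZ] Y. Long and C. Zhu, Closed characteristics on compact convex hypersurfaces in $\mathbf R^{2n}$. *Ann. of Math.* 155 (2002).

[Tak] F. Takens, Forced oscillations and bifurcations. *Comm. Math. Inst. Rijksuniv. Utrecht* 3 (1974).

[Wan1] W. Wang, Stability of closed characteristics on compact convex hypersurfaces in $\mathbf R^6$. *J. Eur. Math. Soc.* 11 (2009).

[Wan2] W. Wang, Irrationally elliptic closed characteristics on compact convex hypersurfaces in $\mathbf R^6$. *J. Funct. Anal.* 267 (2014).

[WHL] W. Wang, X. Hu and Y. Long, Resonance identity, stability, and multiplicity of closed characteristics on compact convex hypersurfaces. *Duke Math. J.* 139 (2007).
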